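# Lifting weakly étale almost algebras without the cotangent complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of the Gabber–Ramero lifting theorem: weakly étale and étale almost algebras, and their morphisms, lift uniquely along nilpotent ideals. There are no finiteness hypotheses. The lift is constructed directly, as a subquotient of a free associative algebra. The only homological tool is the long exact sequence of Tor over ordinary rings.

## 1. Introduction

Let $V$ be a commutative ring and $\mathfrak m$ an ideal with $\mathfrak m^2=\mathfrak m$. A $V$-module is *almost zero* if $\mathfrak m$ kills it. The tensor category of *almost modules* is the quotient of the category of $V$-modules by the almost zero ones. An *almost algebra* is a commutative unital algebra in this category. Taking $\mathfrak m=V$ gives ordinary commutative algebra.

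A module $M$ over an almost algebra $A$ is *flat* if $M\otimes_A-$ is exact. It is *almost projective* if $\operatorname{alHom}_A(M,-)$ is exact, where $\operatorname{alHom}$ is $\operatorname{Hom}$ viewed as an almost module. A flat $A$-algebra $B$ is *weakly étale* if it is flat over $B\otimes_AB$, and *étale* if it is almost projective over $B\otimes_AB$.

The following lifting theorem is the central result of Gabber and Ramero's paper [GR1, Theorem 3.3.12].

**Theorem 1.** *Let $A$ be an almost algebra.*

**(i)** *Let $B$ be a weakly étale $A$-algebra, $C$ any $A$-algebra, and $I\subset C$ a nilpotent ideal. Then*
$$\operatorname{Hom}_{A\text{-Alg}}(B,C)\longrightarrow\operatorname{Hom}_{A\text{-Alg}}(B,C/I)$$
*is bijective.*

**(ii)** *If $I\subset A$ is a nilpotent ideal, then $B\mapsto B/IB$ is an equivalence from weakly étale $A$-algebras to weakly étale $A/I$-algebras.*

**(iii)** *This equivalence restricts to an equivalence between the categories of étale algebras.*

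### Earlier proofs

For ordinary, finitely presented étale algebras the theorem is due to Grothendieck [SGA1, Exp. I]. Faltings [F] proved almost versions under finiteness hypotheses, by computing with Hochschild cocycles.

Gabber and Ramero proved Theorem 1 under their standing assumption that $\mathfrak m\otimes_V\mathfrak m$ is flat. They construct an almost version of Illusie's cotangent complex [I]. For it they establish the classification of square-zero extensions, the transitivity triangle and Tor-independent base change. They deduce that it vanishes for weakly étale maps, and then apply obstruction theory. The same proof appears in [GR2, §3.2]. It is the simplest proof of the full theorem that I know in the literature.

Even for ordinary rings, the theorem does not follow from Grothendieck's by taking colimits, because a weakly étale algebra need not be ind-étale [St, Tag 09AP]. For ordinary rings, de Jong and Olander [dJO] prove a stronger, henselian form of (i). They use Gabber's affine analogue of proper base change and the Bhatt–Scholze structure theorem for weakly étale maps. The homotopical rigidity theorems of Lurie [Lu, §7.5] and Liang [Li] use cotangent complexes.

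### What is new

The contribution is a proof of all of Theorem 1 with no cotangent complex, simplicial resolution, derived category, cocycle or obstruction class. It uses no result about étale maps, and every lemma is proved below.

Suppose that $I^2=0$. Both lifting problems are solved by studying one multiplication map,
$$I\otimes_A(P/J)\longrightarrow J/J^2,$$
where $P$ is a flat $A$-algebra and $J\supset IP$ is an ideal. To lift morphisms, take $P=B$. The map is then an isomorphism, which gives the lift at once.

To lift an algebra $Q$, write $Q=P/J$ with $P$ free *associative*. The map is then injective, because modules over a free algebra have a two-term resolution. Flatness of the diagonal lets us make $P/J^2$ commutative without losing this injectivity. Part (i) then cuts out the lift as a subalgebra.

The construction also gives a closed formula for the lift (§5). Flatness of $\mathfrak m\otimes_V\mathfrak m$ is never used. I claim no priority for removing that hypothesis, since non-flat setups are also studied in [GR3].

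The individual tools in §3 are classical. Lemma 2 is a low-degree change-of-rings sequence, Lemma 3 uses the standard resolution over a tensor algebra (compare [CQ]), and Lemma 4 is the nilpotent flatness criterion. The idea of lifting associatively and obtaining commutativity afterwards occurs in Faltings' method, and for separable algebras in [R].

## 2. Conventions

The localisation functor $M\mapsto M^a$ is exact and commutes with tensor products. It has a right adjoint $M\mapsto M_*=\operatorname{Hom}(V^a,M)$, and $(M_*)^a\cong M$ [G, Ch. III]. The right adjoint takes algebras to algebras, modules to modules, and (square-zero) ideals to (square-zero) ideals. So all these objects and their morphisms have *ordinary models*.

Almost zero modules are closed under submodules, quotients, direct sums and tensoring with any module. They are closed under extensions because $\mathfrak m^2=\mathfrak m$. A map is *almost injective* if its kernel is almost zero, and *almost surjective* if its cokernel is.

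An ordinary module $M$ over a commutative $V$-algebra $A$ is *almost flat* if $M^a$ is flat over $A^a$. By the long exact sequence, this is equivalent to $\operatorname{Tor}_1^A(N,M)$ being almost zero for every $N$. The higher Tor modules are then almost zero too.

Base change preserves flatness, and hence preserves weakly étale maps.

If a quotient $E/\mathfrak d$ of an almost algebra $E$ is flat over $E$, then
$$\mathfrak d=\mathfrak d^2. \tag{1}$$
Indeed, tensoring $\mathfrak d\hookrightarrow E$ with $E/\mathfrak d$ gives a monomorphism $\mathfrak d/\mathfrak d^2\to E/\mathfrak d$, and this map is zero.

Derivations factor through $\mathfrak d/\mathfrak d^2$, where $\mathfrak d$ is the ideal of the diagonal. So (1) gives:

**(D)** *If $A\to Q$ is a map of ordinary commutative $V$-algebras and $Q$ is almost flat over $Q\otimes_AQ$, then every $A$-linear derivation from $Q$ to a $Q$-module has almost zero image.*

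## 3. Three lemmas

In this section all rings and modules are ordinary. Let $A$ be a commutative $V$-algebra, $I\subset A$ an ideal with $I^2=0$, and $A_0=A/I$. Associative $A$-algebras are unital, with $A$ acting centrally.

**Lemma 2.** *Let $P$ be an associative $A$-algebra that is almost flat over $A$. Let $J\supset IP$ be a two-sided ideal, and put $P_0=P/IP$ and $Q=P/J$. Consider the $Q$-bimodule map*
$$u:I\otimes_AQ\longrightarrow J/J^2,\qquad i\otimes\bar p\longmapsto ip .$$
*It is almost injective if $\operatorname{Tor}_2^{P_0}(Q,Q)$ is almost zero. It is almost surjective if $\operatorname{Tor}_1^{P_0}(Q,Q)$ is almost zero.*

*Proof.* Put $J_0=J/IP$, and note that $J\cdot IP=IJ\subset J^2$. Apply $Q\otimes_{P_0}-$ to the exact sequence of left $P_0$-modules
$$0\to IP/IJ\to J/IJ\to J_0\to0 .$$
This gives an exact sequence
$$\operatorname{Tor}_1^{P_0}(Q,J_0)\to IP/IJ\to J/J^2\to J_0/J_0^2\to0 .$$
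The sequence $0\to J_0\to P_0\to Q\to0$ identifies the first term with $\operatorname{Tor}_2^{P_0}(Q,Q)$, and $J_0/J_0^2$ with $\operatorname{Tor}_1^{P_0}(Q,Q)$.

Since $P$ is almost flat, $I\otimes_AP\to IP$ is an almost isomorphism. Applying $-\otimes_PQ$ shows that $I\otimes_AQ\to IP/IJ$ is one too. ∎

**Lemma 3.** *Let $T=A_0\langle X\rangle$ be the free associative algebra on a set $X$. Let $M$ be a left $T$-module that is almost flat over $A_0$. Then $\operatorname{Tor}_2^T(L,M)$ is almost zero for every right $T$-module $L$.*

*Proof.* Consider the complex of left $T$-modules
$$0\to\bigoplus_{x\in X}T\otimes_{A_0}M\xrightarrow{\ \partial\ }T\otimes_{A_0}M\to M\to0,
\qquad \partial\big((t\otimes m)_x\big)=tx\otimes m-t\otimes xm .$$
Modulo the image of $\partial$ we have $t\otimes m\equiv1\otimes tm$, so the cokernel of $\partial$ is $M$.

The words $w$ in $X$ form a basis of $T$. Given a nonzero element $\sum(w\otimes m_{w,x})_x$, choose $m_{w,x}\ne0$ with $w$ as long as possible. The image of the element under $\partial$ has component $m_{w,x}$ at the word $wx$. So $\partial$ is injective, and the complex is exact.

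As $T$ is free over $A_0$, we have $\operatorname{Tor}_i^T(L,T\otimes_{A_0}M)=\operatorname{Tor}_i^{A_0}(L,M)$. This is almost zero for $i>0$, and the long exact sequence finishes the proof. ∎

**Lemma 4.** *Let $M$ be an $A$-module. If $M/IM$ is almost flat over $A_0$ and $I\otimes_AM\to M$ is almost injective, then $M$ is almost flat over $A$.*

*Proof.* We show that $\operatorname{Tor}_1^A(N,M)$ is almost zero for every $N$. Since $N$ is an extension of $N/IN$ by $IN$, we may assume that $IN=0$. Choose $0\to K\to F\to N\to0$ with $F$ free over $A_0$. In the exact sequence
$$\operatorname{Tor}_1^A(F,M)\to\operatorname{Tor}_1^A(N,M)\to K\otimes_AM\to F\otimes_AM,$$
the first term is almost zero by the second hypothesis. The last map is almost injective by the first hypothesis. ∎

By choosing ordinary models, we may also apply Lemma 4 to almost modules.

## 4. Proof of Theorem 1

A quotient by a nilpotent ideal is a finite composite of quotients by square-zero ideals. So we assume throughout that $I^2=0$.

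### Part (i): lifting morphisms

Replacing $A$ by $C$ and $B$ by $C\otimes_AB$, we may assume that $C=A$. Let $s:B\to A_0=A/I$ be an $A$-algebra morphism, with kernel $J$. Then $J\supset IB$ and $B/J=A_0$.

The induced morphism $B/IB\to A_0$ is flat. Indeed, it is the base change of the multiplication $B\otimes_AB\to B$ along
$$1\otimes s:B\otimes_AB\to B\otimes_AA_0=B/IB .$$
Apply Lemma 2 to the ordinary models $A_*,I_*,B_*,J_*$. By the flatness just proved, both Tor modules are almost zero. Hence $I=I\otimes_AA_0\to J/J^2$ is an isomorphism. In the diagram
$$
\begin{array}{ccccccccc}
0&\to&I&\to&A&\to&A_0&\to&0\\
&&\downarrow&&\downarrow&&\|\\
0&\to&J/J^2&\to&B/J^2&\to&A_0&\to&0
\end{array}
$$
the structure morphism $A\to B/J^2$ is therefore an isomorphism. So $B\to B/J^2\cong A$ lifts $s$.

Any lift of $s$ sends $J$ into $I$, and hence kills $J^2$. It thus factors through an $A$-algebra morphism $B/J^2\to A$, which must be the inverse of the structure morphism. This proves (i).

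### Part (ii): lifting algebras

The functor is fully faithful by (i). It remains to lift a given weakly étale algebra.

Choose ordinary models. Thus, in Steps 1–3, $A$ is an ordinary commutative $V$-algebra, $I^2=0$, and $A_0=A/I$. We are given a commutative $A_0$-algebra $Q$ that is almost flat over $A_0$ and over $D=Q\otimes_AQ$. Let $\mathfrak d=\ker(D\to Q)$. This ideal is generated by the elements $q\otimes1-1\otimes q$.

**Step 1: an associative extension.** Choose a surjection $P=A\langle X\rangle\to Q$ from a free associative algebra, with kernel $J$. By Lemma 3, $\operatorname{Tor}_2^{P/IP}(Q,Q)$ is almost zero. By Lemma 2,
$$u:I\otimes_AQ\to J/J^2$$
is almost injective. It is a map of $Q$-bimodules on which $A$ acts centrally, that is, a map of $D$-modules. Its source is killed by $\mathfrak d$.

**Step 2: making the extension central.** The sub-bimodule $\mathfrak d\cdot(J/J^2)$ is a two-sided ideal of $P/J^2$. Let $R$ be the quotient algebra. There is an exact sequence
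$$0\to M\to R\xrightarrow{\ \pi\ }Q\to0,\qquad M=Q\otimes_D(J/J^2).$$
Here $M^2=0$, and $M$ is central in $R$ because $\mathfrak dM=0$.

Apply $Q\otimes_D-$ to $u$. The source is unchanged. Since $Q$ is almost flat over $D$, the resulting map
$$\bar u:I\otimes_AQ\to M,\qquad i\otimes\pi(r)\mapsto ir, \tag{2}$$
is still almost injective. Its image is $IR$.

**Step 3: commutativity.** Fix $r\in R$. The $A$-linear map $r'\mapsto[r,r']=rr'-r'r$ takes values in $M$, because $Q$ is commutative. It kills $M$, because $M$ is central. It satisfies
$$[r,r'r'']=[r,r']\,r''+r'\,[r,r''].$$
So it induces a derivation $Q\to M$. By (D), $\mathfrak m$ kills all commutators in $R$. Hence $R^a$ is commutative.

**Step 4: cutting out the lift.** Now pass to almost algebras and omit the superscripts $a$. The commutative $A_0$-algebra $R/IR$ has the square-zero ideal $M/IR$, with quotient $Q$. By (i), the identity of $Q$ lifts to an $A_0$-algebra morphism
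$$\sigma:Q\to R/IR .$$
Let $B\subset R$ be the inverse image of $\sigma(Q)$. It is an $A$-subalgebra, and by Step 2 there is an exact sequence
$$0\to I\otimes_AQ\xrightarrow{\ \bar u\ }B\xrightarrow{\ \pi\ }Q\to0 .$$

By (2), the multiplication $I\otimes_AB\to B$ is the epimorphism $1\otimes\pi:I\otimes_AB\to I\otimes_AQ$ followed by $\bar u$. So $IB$ is the image of $\bar u$, and $B/IB\cong Q$.

Since $I^2=0$, we have $I\otimes_AB=I\otimes_A(B/IB)$. Thus $1\otimes\pi$ is an isomorphism, and $I\otimes_AB\to B$ is a monomorphism. By Lemma 4, $B$ is flat over $A$.

**Step 5: the diagonal.** The algebra $E=B\otimes_AB$ is flat over $A$, so $IE=I\otimes_AE$. Therefore $IE\otimes_EB\to B$ is the monomorphism $I\otimes_AB\to B$. Also, $B/IB=Q$ is flat over $E/IE=Q\otimes_{A_0}Q$. Lemma 4, applied to $E$ and $IE$, shows that $B$ is flat over $E$.

So $B$ is a weakly étale lift of $Q$. This proves (ii).

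### Part (iii): étale algebras

For an $A$-algebra $B$, put $E=B\otimes_AB$, and now write $\mathfrak d=\ker(E\to B)$. We claim that $B$ is almost projective over $E$ if and only if there is an ideal $\mathfrak e\subset E$ with
$$\mathfrak d+\mathfrak e=E,\qquad\mathfrak d\,\mathfrak e=0. \tag{3}$$

If $B$ is almost projective, then
$$\operatorname{Ann}_E(\mathfrak d)=\operatorname{alHom}_E(B,E)\to\operatorname{alHom}_E(B,B)=E/\mathfrak d$$
is an epimorphism, so we can take $\mathfrak e=\operatorname{Ann}_E(\mathfrak d)$. Conversely, (3) gives $\mathfrak d\cap\mathfrak e=(\mathfrak d\cap\mathfrak e)(\mathfrak d+\mathfrak e)=0$. Then $B\cong\mathfrak e$ is a direct summand of $E$, so it is almost projective and flat. This proves the claim.

In particular, étale algebras are weakly étale. Their reductions modulo $I$ are étale, since (3) passes to $E/IE$.

By (ii), it remains to show that a weakly étale $B$ is étale whenever $B/IB$ is. Choose an ideal of $E/IE$ as in (3), and let $\mathfrak e$ be its inverse image in $E$. Then $\mathfrak d+\mathfrak e=E$ and $\mathfrak d\mathfrak e\subset IE$. By (1) we have $\mathfrak d=\mathfrak d^2$, so
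$$\mathfrak d\,\mathfrak e^2=(\mathfrak d\mathfrak e)^2=0,\qquad
\mathfrak d+\mathfrak e^2\supset(\mathfrak d+\mathfrak e)^2=E .$$
Thus $\mathfrak e^2$ satisfies (3), and $B$ is étale. This completes the proof of Theorem 1. ∎

## 5. A formula for the lift

This section is not needed for Theorem 1.

Step 1 uses a free associative algebra because Lemma 3 fails for polynomial rings: $\operatorname{Tor}_2^{A_0[x,y]}(A_0,A_0)=A_0$. The resulting lift nevertheless has a commutative description.

**Proposition 5.** *Let $A$ be an ordinary commutative $V$-algebra and $I$ an ideal with $I^2=0$. Let $Q$ be a commutative $A/I$-algebra such that $Q^a$ is weakly étale over $(A/I)^a$. Write $Q=S/\mathfrak a$, where $S=A[X]$ is a polynomial ring. Then the weakly étale lift of $Q^a$ to $A^a$ is*
$$\ker\Big(d:S/\mathfrak a^2\to\bigoplus_{x\in X}Q\,dx\Big)^{a},\qquad
df=\sum_x\Big(\frac{\partial f}{\partial x}\bmod\mathfrak a\Big)\,dx .$$

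*Proof.* Use the same generators $X$ in Step 1. The ideal divided out in Step 2 is generated by commutators, so $S/\mathfrak a^2$ is the largest commutative quotient of $R$. By Step 3, $R\to S/\mathfrak a^2$ is an almost isomorphism.

Now work with almost modules, as in Step 4. By adjunction, derivations from $S^a$ or $Q^a$ to an almost module $N$ are ordinary derivations from $S$ or $Q$ to $N_*$.

Let $\rho:R\to R/IR$ be the projection. By definition, $B$ is the kernel of
$$\delta=\rho-\sigma\pi:R\to M/IR .$$
This is the difference of two algebra morphisms that agree modulo a square-zero ideal, so it is an $A$-linear derivation into a $Q$-module. Hence $\delta(f)=\sum_x(\partial f/\partial x)\,\delta(x)$ for $f\in S$. Thus $\delta$ factors through $d$, and $\ker d\subset B$.

Conversely, $d$ kills $IR$, so it is defined on $R/IR$. The derivation $d\circ\sigma$ of $Q$ vanishes by (D). Hence $B\subset\ker d$. ∎

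For example, let $f\in\mathbb Z[x]$ be monic and irreducible modulo $p$, with $\mathbb Z[x]/(p,f)=\mathbb F_q$. The étale lift of $\mathbb F_q$ to $\mathbb Z/p^2$ is
$$W_2(\mathbb F_q)\cong\{\,g\in\mathbb Z[x]/(p,f)^2 : g'\equiv0 \bmod (p,f)\,\}.$$
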